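\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\halmos}{\hfill$\sqcup\!\!\!\!\sqcap$\bigskip}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1:}\ }
\begin{document}

\title{Where and when a jump diffusion creeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine where the solution of an It\^o equation with jumps in $\R^d$ can leave a $C^2$ open set continuously. The coefficients are smooth, but no ellipticity, symmetry or scaling is assumed. For an initial law with a positive density, the exit distribution on the boundary is equivalent to surface measure on an explicit set $\Gamma$. A point belongs to $\Gamma$ when the real L\'evy process obtained by freezing the normal component of the equation there, with a curvature correction, creeps upwards. This joins the criteria of Millar and Vigon for L\'evy processes to Fichera's classification for degenerate diffusions. We deduce a joint density for the time and place of creeping, and answer the question of Chaumont and Pellas on creeping of Ornstein--Uhlenbeck processes. The regularity of the boundary is essentially optimal: a planar L\'evy process can creep through a set of zero length on a curve which is $C^{1,\alpha}$ for every $\alpha<1$. In particular, Dahlberg's theorem fails for L\'evy processes.
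\end{abstract}

\section{Introduction}\label{s1}

Let $X=\{X_t:t\ge0\}$ be the solution in $\R^d$ of
\begin{equation}\label{sde}
\rmd X_t=b(X_t)\rmd t+\sigma(X_t)\rmd B_t+\int_{W_0}j(X_{t-},w)\tN(\rmd t,\rmd w)
+\int_{W_1}j(X_{t-},w)N(\rmd t,\rmd w).
\end{equation}
Here $B$ is a finite dimensional Brownian motion, $N$ is an independent Poisson random measure with intensity $\rmd t\,\lambda(\rmd w)$, and $\tN$ is its compensated version. The $\sigma$-finite mark space $(W,\lambda)$ is the disjoint union of $W_0$ and $W_1$, with $\lambda(W_1)<\infty$. If $X$ starts in an open set $D$, put
\[
\tau=\inf\{t\ge0:X_t\notin D\}.
\]
We say that $X$ {\it creeps through} $E\subset\partial D$ if $P(\tau<\infty,\,X_{\tau-}=X_\tau\in E)>0$. Our aim is to find the sets $E$ for which this happens.

For a real L\'evy process and a half-line the answer is due to Kesten (1969), Millar (1973) and Vigon (2002), and Griffin and Maller (2011) found the law of the creeping time. These results rest on stationary independent increments. Millar (1975) and Sztonyk (2000) treat classes of L\'evy processes in $\R^d$. Chaumont and Pellas (2022) study creeping through curves; they leave open the case of a L\'evy driven Ornstein--Uhlenbeck process and a fixed level, which they solve for stable noise of index less than one. Zhang and Zhao (2018) study the boundary behaviour of processes with drift whose jump kernel is comparable to an isotropic stable one, with rougher coefficients than ours. When there are no jumps, the problem belongs to the theory of Fichera (1956) and Stroock and Varadhan (1972).

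We give a criterion for \eqref{sde} with an arbitrary intensity $\lambda$. The difficulty is that the normal jumps at nearby boundary points need not be comparable. The set through which $X$ creeps may be nowhere dense, and $X$ may pass close to its complement at every scale. We therefore work with the flow of \eqref{sde}, one boundary point at a time. Counting the times at which a surviving particle is near that point gives a bound on the Green function, and Vigon's integral emerges from this bound.

Section \ref{s3} contains the results. The estimates for the flow are developed in Section \ref{s4} and applied in Section \ref{s5}, and the counterexample is built in the appendix. The letters $c,C$ denote positive constants which may change from line to line.

\section{Setup}\label{s2}

Put $m=\lfloor d/2\rfloor+3$. We assume throughout that $j$ is jointly measurable and that:

\smallskip\noindent
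(A1) $b$, $\sigma$ and $j(\cdot,w)$, $w\in W_0$, are of class $C^m$, and $\int_{W_0}\|j(\cdot,w)\|^2_{C^m(\cB)}\lambda(\rmd w)<\infty$ for every ball $\cB$;

\smallskip\noindent
(A2) for $\lambda$-a.e.\ $w$, inverse images of Lebesgue null sets under $x\mapsto x+j(x,w)$ are null;

\smallskip\noindent
(A3) $D=\{\rho<0\}$, where $\rho\in C^2(\R^d)$ and $\nabla\rho\ne0$ on $\{\rho=0\}$.

\smallskip\noindent
Condition (A2) holds if the jump maps are $C^1$ with a.e.\ nonzero Jacobian. We set $\tau=\infty$ if $X$ explodes without leaving $D$. Surface measure on $\partial D$ is denoted by $\cS$; it is counting measure when $d=1$.

We often use the following fact, valid for any open $D$: almost surely,
\begin{equation}\label{qlc}
\text{if $X_{t-}\in\partial D$ for some finite $t\le\tau$, then $t=\tau$ and $X_\tau=X_{\tau-}$.}
\end{equation}
It follows from quasi-left continuity at the limit of the first times at which ${\rm dist}(X,D^c)\le1/n$.

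For $z\in\partial D$ let $\Lambda^z$ be the L\'evy process in $\R^d$ obtained on replacing $X_t$ and $X_{t-}$ by $z$ on the right of \eqref{sde}. With $n=\nabla\rho/|\nabla\rho|$, the {\it frozen process} at $z$ is
\begin{equation}\label{frozen}
L^z_t=n(z)\cdot\Lambda^z_t+\frac{{\rm tr}(\sigma\sigma^{T}\nabla^2\rho)(z)}{2|\nabla\rho(z)|}\,t,
\end{equation}
and we set
\[
\Gamma=\{z\in\partial D: L^z\text{ creeps upwards}\}.
\]

This set can be read off from the coefficients. Let $L$ be a real L\'evy process with Gaussian variance $\gamma^2$ and L\'evy measure $\Pi$. The theorem of Millar and Vigon (Kyprianou (2006), Theorem 7.11) states that $L$ creeps upwards iff $\gamma\neq0$, or $L$ has bounded variation and positive drift, or $L$ has unbounded variation, $\gamma=0$ and
\begin{equation}\label{vigon}
\int_0^1\frac{x\,\Pi((x,\infty))}{Q_-(x)}\rmd x<\infty,\qquad
Q_-(x)=\int_0^x\!\int_y^1\Pi((-\infty,-v))\,\rmd v\,\rmd y.
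\end{equation}
Thus the last term of \eqref{frozen} matters only when $\sigma^Tn=0$ at $z$, and then it does not depend on the choice of $\rho$.

We use the theorem in a different form. Put
\[
Q(r)=r+\gamma^2+\int_{|x|\le1}(x^2\wedge r|x|)\Pi(\rmd x),\qquad \theta(r)=\frac{r^2}{Q(r)}.
\]
Since $Q$ increases and $Q(r)/r$ does not, we have for $A\ge1$
\begin{equation}\label{theta}
\theta(r)\le r,\qquad A\theta(r)\le\theta(Ar)\le A^2\theta(r),\qquad
\frac{\theta(r)}2\le\int_0^r\theta(y)\frac{\rmd y}y\le\theta(r).
\end{equation}
Then $L$ creeps upwards iff both of the following hold:
\begin{gather}
\int_{(0,1]}\theta(x)\Pi(\rmd x)<\infty;\label{T1}\\
\text{$L$ has unbounded variation, or bounded variation and positive drift.}\label{T2}
\end{gather}
Indeed, \eqref{T1} is automatic if $\gamma\ne0$ or $L$ has bounded variation, and \eqref{vigon} implies \eqref{T1} because $Q_-\le CQ$. If $L$ has unbounded variation then $r/Q(r)\to0$ as $r\downarrow 0$. As $(x^2\wedge rx)/Q(r)\le\theta(x)$, \eqref{T1} and dominated convergence then give
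\begin{equation}\label{small}
\int_{(0,1]}(x^2\wedge rx)\Pi(\rmd x)=o(Q(r)),\qquad r\downarrow0.
\end{equation}
When $\gamma=0$ this forces $Q\le CQ_-$ near $0$, and \eqref{vigon} follows.

\section{Creeping Place and Time}\label{s3}

For an initial law $\mu$ on $D$, write
\[
G_\mu(\rmd x)=\int_0^\infty P_\mu(X_t\in\rmd x,\,t<\tau)\,\rmd t,\qquad
\omega_\mu(E)=P_\mu(\tau<\infty,\,X_\tau\in E),\quad E\subset\partial D.
\]
Our main result identifies the null sets of $\omega_\mu$.

\begin{theorem}[Creeping Criterion]\label{main}\

\noindent(i) Suppose $G_\mu$ is absolutely continuous, as it is whenever $\mu$ is. Then $X_{\tau-}=X_\tau$ a.s.\ on $\{\tau<\infty,X_\tau\in\partial D\}$, and $\omega_\mu$ is absolutely continuous with respect to $\cS(\cdot\cap\Gamma)$.

\noindent(ii) If $E$ is Borel and $\cS(E\cap\Gamma)>0$, then $X$ creeps through $E$ from a set of starting points of positive Lebesgue measure. Hence, if $\mu$ has a positive density on $D$,
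\begin{equation}\label{iff}
\omega_\mu(E)>0\quad\text{iff}\quad\cS(E\cap\Gamma)>0.
\end{equation}

\noindent(iii) If $d=1$ and $z\in\Gamma$, then $X$ creeps through $\{z\}$ from every point of $D$ close enough to $z$.
\end{theorem}

\begin{remark}{\rm
(i) Part (i) applies to a fixed starting point whenever $X_t$ has a density for $t>0$. Some assumption of this kind is needed, since uniform motion in the plane from a fixed point exits at a single point.

(ii) Without jumps, $\Gamma$ consists of the noncharacteristic points and the characteristic points with outward corrected drift. Up to a null set, this is where Fichera prescribes boundary data. In general, \eqref{iff} says that the probabilistic solution $E_x(g(X_\tau);\tau<\infty)$ of the Dirichlet problem, as a function defined a.e., depends on $g|_{\partial D}$ exactly through its $\cS$-a.e.\ values on $\Gamma$.

(iii) The frozen process for $\R^d\setminus\overline D$ is $-L^z$. By \eqref{T2} and \eqref{small}, $L^z$ and $-L^z$ both creep upwards only if they have a Gaussian part. So, for absolutely continuous initial laws, the exit distributions from the two sides of $\partial D$ are mutually singular on $\{\sigma^Tn=0\}$.
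}\end{remark}

\begin{example}{\rm
Let $D=\{x_2<0\}\subset\R^2$, let $X^1$ be a Brownian motion, and let $\rmd X^2_t=\rmd S^-_t+h(X^1_t)\rmd S^+_t$. Here $h\ge0$ is smooth, and $S^+,S^-$ are independent centred stable processes of index $\alpha\in(1,2)$ with only positive, respectively negative, jumps. Then $\Gamma=\{h=0\}\times\{0\}$, which can be any closed subset of $\partial D$. From an initial law with a positive density, $X$ creeps iff this set has positive length, even if it is nowhere dense.
}\end{example}

By treating time as a coordinate, Theorem \ref{main} also covers time dependent coefficients and moving boundaries. For a fixed boundary it gives the following.

\begin{corollary}[Creeping Time]\label{time}
Suppose (A1) holds with $m+1$ in place of $m$, and $P_\mu(X_t\in\cdot\,,t<\tau)$ is absolutely continuous for a.e.\ $t$. Then for some function $k\ge0$,
\[
P_\mu(\tau\in\rmd t,\,X_\tau\in\rmd z)=k(t,z){\bf 1}_\Gamma(z)\,\rmd t\,\cS(\rmd z)\quad\text{on }(0,\infty)\times\partial D.
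\]
\end{corollary}

The next result answers the question of Chaumont and Pellas (2022) for every driving process, level and starting point.

\begin{corollary}[Ornstein--Uhlenbeck Processes]\label{OU}
Let $\xi$ be any real L\'evy process, $q>0$, and $X_t=x+\xi_t-q\int_0^tX_s\rmd s$. Fix $u>x$ and put $\tau_u=\inf\{t:X_t>u\}$. Then $P(\tau_u<\infty,X_{\tau_u}=u)>0$ iff the L\'evy process $\xi_t-qut$ creeps upwards.
\end{corollary}

Dahlberg (1977) proved that Brownian harmonic measure is equivalent to surface measure on every Lipschitz boundary. One might hope for the same generality in Theorem \ref{main}. In fact $C^2$ cannot be lowered to any $C^{1,\alpha}$ with $\alpha<1$, even for constant coefficients.

\begin{theorem}[Singular Creeping]\label{sing}
There are a L\'evy process $X$ in $\R^2$, a function $f$ belonging to $C^{1,\alpha}(\R)$ for every $\alpha<1$, and a compact set $E$ of zero length on the boundary of $D=\{x_2<f(x_1)\}$, such that $X$ creeps through $E$ from a set of starting points of positive area.
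\end{theorem}

\section{The Flow Near the Boundary}\label{s4}

In this section we consider a {\it local equation}. By this we mean that:
\begin{itemize}
\item $\rho(x)=x_d-f(x_1,\dots,x_{d-1})$, where $f\in C^2$ has bounded first and second derivatives;
\item $W_1=\emptyset$, and $b,\sigma,j(\cdot,w)$ vanish outside a closed ball $\cB$;
\item $K(w)=\|j(\cdot,w)\|_{C^m}$ is at most a small constant $\kappa$, depending only on $f$ and $\cB$.
\end{itemize}
Recall that $\int K^2\rmd\lambda<\infty$. Let $e$ be the last coordinate vector. Each $x$ is uniquely $z-ye$ with $z\in\partial D$; we call $z$ its {\it foot} and $y=-\rho(x)$ its {\it depth}. Then $\rmd x=\rmd z\,\rmd y$, where $\rmd z$ is Lebesgue measure in the first $d-1$ coordinates, which is comparable to $\cS$. The solution started at $x$ is $X^x$.

Put $\beta=\nabla\rho\cdot b+\frac12{\rm tr}(\sigma\sigma^T\nabla^2\rho)$, $\gamma=\sigma^T\nabla\rho$ and $\ell(x,w)=\nabla\rho(x)\cdot j(x,w)$. We take $\kappa$ so small that $|\ell|\le1$. For all $x,z$,
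\begin{equation}\label{jump}
\begin{gathered}
|\ell(x,w)-\ell(z,w)|\le CK(w)|x-z|,\\
|\rho(x+j(x,w))-\rho(x)-\ell(z,w)|\le CK(w)\big(K(w)+|x-z|\big).
\end{gathered}
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
\rho(X_t)-\rho(X_0)=\int_0^t\beta(X_s)\rmd s+\int_0^t\gamma(X_s)\cdot\rmd B_s+\int_0^t\!\!\int\ell(X_{s-},w)\tN(\rmd s,\rmd w)+J_t,
\end{equation}
where the variation of $J$ over any interval is at most $C\iint K(w)^2N(\rmd s,\rmd w)$ over that interval. After multiplication by $|\nabla\rho(z)|$, which does not affect $\Gamma$, the frozen process is
\[
L^z_t=\beta(z)t+M^z_t,\qquad M^z_t=\gamma(z)\cdot B_t+\int_0^t\!\!\int\ell(z,w)\tN(\rmd s,\rmd w).
\]
Let $\theta_z$ be its function $\theta$, and $a_z$ the inverse of $\theta_z$. By \eqref{theta}, $\sqrt A\,a_z(t)\le a_z(At)\le Aa_z(t)$ for $A\ge1$. Also $t\le a_z(t)\le C\sqrt t$ for $t\le2$. As $t\downarrow0$, the ratio $a_z(t)/t$ stays bounded if $L^z$ has bounded variation, and tends to infinity otherwise. Constants do not depend on $z$ unless we say so.

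\begin{lemma}\label{scale}
For $z,z'\in\partial D$ and $0<t\le2$:

(a) $c_0a_z(t)\le t+E(M^z_t)^+$ for a constant $c_0\in(0,1)$, and $E\sup_{s\le t}|L^z_s|\le Ca_z(t)$;

(b) $a_{z'}(t)\le C(a_z(t)+|z-z'|\sqrt t)$;

(c) if $z\in\Gamma$, there is $c_z>0$ with $P(L^z_t>c_za_z(t))>c_z$ for all small $t$.
\end{lemma}

\pf{Lemma \ref{scale}}
Drop $z$ and put $r=a(t)$, so that $tQ(r)=r^2$. The Gaussian part of $M$ and its compensated jumps of modulus at most $r$ have variance at most $r^2$ at time $t$. The rest of $M$ has expected variation at most $2tQ(r)/r=2r$ on $[0,t]$. This gives the upper bound in (a).

Let $\Psi(v)=|\gamma|^2v^2/2+\int(1-\cos vx)\Pi(\rmd x)$. For $0\le v\le1/r$ we have $t\Psi(v)\le2$, and so
\[
2EM_t^+=E|M_t|\ge\frac2\pi\int_0^{1/r}\frac{1-e^{-t\Psi(v)}}{v^2}\rmd v
\ge ct\int_0^{1/r}\frac{\Psi(v)}{v^2}\rmd v\ge ct\,\frac{Q(r)-r}{r}=c(r-t).
\]
This proves (a), and (b) follows since $E|M^z_t-M^{z'}_t|\le C|z-z'|\sqrt t$.

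If $L$ has bounded variation, (c) holds because $L_t/t$ converges to the drift. Otherwise $t=o(r)$. Write $M=M'+M''$, where $M''$ is the compensated sum of the jumps larger than $r$. By \eqref{small}, $E|M''_t|\le2t\int_{x>r}x\,\Pi(\rmd x)=o(r)$, so $E(M'_t)^+\ge cr$. Since $e^v-1-v\le v^2\wedge|v|$ for $v\le1$, we have $E\exp(M'_t/r)\le\exp(tQ(r)/r^2)=\exp(1)$. Hence $E((M'_t)^+)^2\le Cr^2$, and (c) follows from the Paley--Zygmund inequality.
\halmos

Call $z\in\partial D$ {\it ordinary} if $\gamma(z)\ne0$, or the restriction of $\gamma$ to $\partial D$ has zero derivative at $z$. The derivative of a $C^1$ function vanishes a.e.\ on its zero set, so a.e.\ $z$ is ordinary. When $d=1$ every $z$ is. Set
\begin{align*}
O_z(t,A)&=\{x:|x-z|\le A\sqrt t,\ |\rho(x)|\le Aa_z(t)\},\\
Z^{x,z}_t&=\sup_{s\le t}|\rho(X^x_s)-\rho(x)-L^z_s|.
\end{align*}

\begin{lemma}\label{freeze}
(a) For $t\le1$, $E\sup_{s\le t}|X^x_s-x|^2\le Ct$ and $EZ^{x,z}_t\le C(t+|x-z|\sqrt t)$.

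(b) If $z$ is ordinary and $A$ is fixed, then $Z^{x,z}_t/a_z(t)\to0$ in probability as $t\downarrow0$, uniformly in $x\in O_z(t,A)$.
\end{lemma}

\pf{Lemma \ref{freeze}}
Part (a) follows from \eqref{jump}, \eqref{ito} and Doob's inequality. It implies (b) when $L^z$ has unbounded variation.

Suppose $L^z$ has bounded variation, so that $\gamma(z)=0$. We show that freezing each term of \eqref{ito} costs $o(t)$ in probability. By (a), $\sup_{s\le t}|X_s-z|=O(\sqrt t)$ and $\sup_{s\le t}|\rho(X_s)|=O(t)$ in probability. The drift term is handled by continuity of $\beta$. The process $|J|$ is dominated by a driftless subordinator, which is $o(t)$ a.s. Since $z$ is ordinary, $|\gamma(x')|\le C|\rho(x')|+o(|x'-z|)$ as $x'\to z$. Hence $\sup_{s\le t}|\gamma(X_s)|=o(\sqrt t)$, and the Brownian integral is $o(t)$, in probability. Finally, on separating the marks with $K\le\ve$ from the others, we see that the expected error in the jump integral is at most
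\[
Ct\Big(\int_{K\le\ve}K^2\rmd\lambda\Big)^{1/2}+Ct^{3/2}\int_{K>\ve}K\,\rmd\lambda,
\]
with $C$ depending on $A$. Divide by $t$, and let $t\downarrow0$ and then $\ve\downarrow0$.
\halmos

The next lemma says that a particle at depth about $r$ stays at that depth for a time of order $\theta_z(r)$, and that near a point of $\Gamma$ it can leave $D$ on the same time scale. Put
\[
N_z(r)=\{x:|x-z|\le2r,\ r/2\le-\rho(x)\le3r/2\}.
\]

\begin{lemma}\label{stay}
(a) There are $\ve_0\in(0,1)$ and $C_1$ such that, for $r\le1$ and $x\in N_z(r)$, with probability at least $1/2$ the process $X^x$ remains up to time $\ve_0\theta_z(r)$ in
\[
N'_z(r)=\{x':|x'-z|\le C_1\theta_z(r)^{1/2},\ r/4\le-\rho(x')\le2r\}.
\]

(b) Let $z\in\Gamma$ be ordinary. There are $p\in(0,1)$ and $A$, depending on $z$, with the following property for all small $t$. If $x$ has foot within $\sqrt t$ of $z$ and depth in $[0,pa_z(t)]$, then with probability at least $p$ the process $X^x$ enters $\{\rho>0\}$ by time $t$ and remains in $O_z(t,A)$ up to time $t$.
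\end{lemma}

\pf{Lemma \ref{stay}}
Let $h=\ve_0\theta_z(r)$. Then $h\le\ve_0r$ and $a_z(h)\le\sqrt{\ve_0}\,r$. By Lemmas \ref{scale}(a) and \ref{freeze}(a),
\[
E\sup_{s\le h}|\rho(X^x_s)-\rho(x)|\le C\sqrt{\ve_0}\,r,\qquad
E\sup_{s\le h}|X^x_s-z|^2\le C(r^2+h)\le C\theta_z(r),
\]
and Markov's inequality gives (a). In (b) take $p=c_z/3$. By Lemmas \ref{scale}(c) and \ref{freeze}(b), $P(\rho(X^x_t)>0)\ge2p$ for small $t$. By Lemmas \ref{scale}(a) and \ref{freeze}(a), the probability of leaving $O_z(t,A)$ by time $t$ is less than $p$ if $A$ is large.
\halmos

We now construct the flow by solving \eqref{sde} in a Sobolev space of maps, a device which goes back to Elworthy (1978). Let $H$ consist of the functions in $H^{m-1}(\R^d;\R^d)$ which vanish outside $\cB$, with norm $\|\cdot\|$. Since $m-1>d/2+1$, $H$ embeds in $C^1$. Choose $\delta>0$ so that $\|g\|\le\delta$ implies $\sup|Dg|\le1/(2\sup|\nabla\rho|)\le1/2$.

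If $F\in C^m$ vanishes outside $\cB$, then by Moser's composition inequality and the algebra property of $H^{m-1}$, the map $g\mapsto F\circ({\rm id}+g)$ is bounded and Lipschitz on $\{\|g\|\le2\delta\}$, with constants $C\|F\|_{C^m}$. Apply this to $b$, $\sigma$ and $j(\cdot,w)$, and multiply the resulting maps by $\min\{1,(2-\|g\|/\delta)^+\}$. We obtain an It\^o equation in $H$ with bounded Lipschitz coefficients. Let $\psi$ be its solution with $\psi_0=0$, and put
\[
\phi_t={\rm id}+\psi_t,\qquad\zeta=\inf\{t:\|\psi_t\|>\delta\}.
\]
Evaluation at a point is continuous on $H$, so we may take $X^x_t=\phi_t(x)$ for all $x$ and $t\le\zeta$. For $t<\zeta$, $\phi_t$ is a diffeomorphism of $\R^d$ with
\begin{equation}\label{mono}
|D\phi_t-I|\le\tfrac12,\qquad\tfrac12\le\partial_d(\rho\circ\phi_t)\le\tfrac32,
\end{equation}
and the same holds for $\phi_{t-}$ when $t\le\zeta$. For stopping times $S\le S'\le1$, Doob's inequality gives
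\begin{equation}\label{doob}
E\Big(\sup_{S\le t\le S'}\|\psi_t-\psi_S\|^2\,\Big|\,{\cal F}_S\Big)\le CE(S'-S\,|\,{\cal F}_S).
\end{equation}
We take $\kappa$ so small that the jumps of $\psi$ have norm at most $\delta/4$. For $\|\psi\|$ to exceed $\delta$, it must first exceed $\delta/4$, after which $\psi$ must move a further distance $\delta/2$. Two applications of \eqref{doob} give
\begin{equation}\label{zeta}
P(\zeta\le h)\le Ch^2,\qquad h\le1.
\end{equation}

For $z\in\partial D$ and $0<t\le\zeta$ define the {\it gap}
\[
\eta_t(z)=\min\Big\{y\ge0:\ \sup_{s<t}\rho\big(\phi_s\circ\phi_{t-}^{-1}(z-ye)\big)\le0\Big\}.
\]
This is the least depth below $z$ occupied at time $t-$ by a particle which has not left $\overline D$. The supremum is adapted, left continuous in $t$ and continuous in $y$, so $\eta(z)$ is predictable. For a L\'evy process and a half-space, $\eta_t=\sup_{s<t}L_s-L_{t-}$. The key step is that one half of this identity survives, with errors which can be summed along stopping times.

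\begin{lemma}\label{key}
Fix $z\in\partial D$, and write $L=L^z$, $\eta=\eta(z)$. For stopping times $S\le S'\le1$ there is a random variable $R=R(S,S')\ge0$, with $ER\le CE(S'-S)$, such that
\[
L_s-L_{t-}\le\eta_t+\eta_t^2+R\qquad\text{whenever }S\le s<t\le S'\wedge\zeta.
\]
\end{lemma}

\pf{Lemma \ref{key}}
We work on $\{S<\zeta\}$. Put $\Delta=\sup_{S\le v\le S'}\|\psi_v-\psi_S\|$ and $x_0=\phi_S^{-1}(z)$. As $x_0$ is ${\cal F}_S$-measurable, $\phi_v(x_0)$ solves \eqref{sde} for $S\le v\le S'\wedge\zeta$, starting from $z$. It stays within $C\Delta$ of $z$. Let
\[
U=\sup_{S\le v\le S'\wedge\zeta}|\rho(\phi_v(x_0))-(L_v-L_S)|.
\]
By \eqref{jump} and \eqref{ito}, the process inside the modulus is the sum of a martingale with predictable bracket at most $C\Delta^2(S'-S)$ and a process with expected variation at most $CE(S'-S)$. We use Lenglart's inequality $E\sup|M|\le3E\langle M\rangle_\infty^{1/2}$, the bound $\Delta\sqrt{S'-S}\le\Delta^2+(S'-S)$, and \eqref{doob}. They give $EU\le CE(S'-S)$.

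Now take $s,t$ as in the statement, and let $y=\eta_t$ and $x=\phi_{t-}^{-1}(z-ye)$. By \eqref{mono}, $|x-x_0|\le2|\phi_{t-}(x)-\phi_{t-}(x_0)|\le2y+C\Delta$. The function $F=\rho\circ\phi_{t-}-\rho\circ\phi_s$ has gradient at most $C\Delta$, and $F(x)\ge-y$ since $\rho(\phi_s(x))\le0$. Therefore
\[
-y\le F(x_0)+C\Delta(y+\Delta)\le L_{t-}-L_s+2U+y^2+C\Delta^2.
\]
Take $R=2U+C\Delta^2$.
\halmos

\begin{lemma}\label{count}
For $z\in\partial D$ and $T,y\in(0,1]$,
\begin{align}
E\int_0^{T\wedge\zeta}{\bf 1}\{\eta_t(z)\le y\}\,\rmd t&\le Ca_z(T)\,\frac{\theta_z(y)}y,\label{c1}\\
E\int_0^{T\wedge\zeta}\!\!\int(\ell(z,w)-\eta_t(z))^+\lambda(\rmd w)\,\rmd t&\le Ca_z(T).\label{c2}
\end{align}
\end{lemma}

\pf{Lemma \ref{count}}
Drop $z$, and put $h=\theta(3y/c_0)\le C\theta(y)$. If $h>T$, the left side of \eqref{c1} is at most $T\le a(T)h/a(h)$, which suffices. Suppose $h\le T$, and fix $v\in(0,h]$. Let $t_1<\dots<t_\nu$ be the points $t\in(0,T\wedge\zeta]$ of $v+h\Z$ with $\eta_t\le y$, and put $t_i=\infty$ for $i>\nu$. These are stopping times. Set
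\[
Y_i=\sup_{0\le u<h}(L_{t_i+u}-L_{t_i}),\qquad R_i=R(t_i\wedge T,\,t_{i+1}\wedge T).
\]
Almost surely $L$ does not jump on the grid, so Lemma \ref{key} gives $Y_i\le L_{t_{i+1}}-L_{t_i}+2y+R_i$ for $i<\nu$. Also $Y_\nu\le\sup_{s\le2T}L_s-L_{t_\nu}$. Thus
\[
\sum_{i\le\nu}Y_i\le2\sup_{s\le2T}|L_s|+2y\nu+\sum_iR_i,\qquad\sum_iER_i\le CT.
\]
By the strong Markov property and Lemma \ref{scale}(a), the left side has expectation at least $E\nu\cdot EL_h^+\ge(3y-Ch)E\nu$. Since $h\nu\le2T$, we get $yE\nu\le Ca(T)$. Integration over $v\in(0,h]$ yields \eqref{c1}.

For \eqref{c2}, fix $\ve>0$ and put $t_0=0$. Now let $t_1<t_2<\dots$ be the times $t\le T\wedge\zeta$ at which $\Delta L_t>\eta_t\vee\ve$. Lemma \ref{key} with $s=t_{i-1}$ and $t=t_i$ gives
\[
\Delta L_{t_i}-\eta_{t_i}\le L_{t_i}-L_{t_{i-1}}+(\Delta L_{t_i})^2+R(t_{i-1}\wedge T,\,t_i\wedge T).
\]
Sum over $i$, take expectations and let $\ve\downarrow0$. We obtain $E\sum_{t\le T\wedge\zeta}(\Delta L_t-\eta_t)^+\le Ca(T)$, which is \eqref{c2} by the compensation formula.
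\halmos

Write $\PP=\int_D\rmd x\,P$ and $\EE$ for the process $X=X^x$ started from Lebesgue measure on $D$. For $U\subset\partial D$ let $U_r=\{z-ye:z\in U,\,0<y\le r\}$. Finally put
\[
I_z(r)=\int\big\{\theta_z(\ell(z,w)^+\wedge r)+K(w)^2\wedge r\big\}\lambda(\rmd w).
\]
By \eqref{T1}, $I_z(r)\to0$ as $r\downarrow0$ for each $z\in\Gamma$.

\begin{theorem}[Green Function Bound]\label{green}
Let $T,r\in(0,1]$, let $U\subset\partial D$ be Borel, and let $F\ge0$ vanish at depths greater than $1$. Then
\begin{align}
\EE\int_0^{\tau\wedge\zeta\wedge T}F(X_t)\,\rmd t&\le C\int_{\partial D}a_z(T)\int_0^1F(z-ye)\frac{\theta_z(y)}y\,\rmd y\,\rmd z,\label{g1}\\
\PP(\tau\le\zeta\wedge T,\ X_{\tau-}\in U_r)&\le C\int_Ua_z(T)\min\{1,I_z(r)\}\,\rmd z.\label{g2}
\end{align}
\end{theorem}

\pf{Theorem \ref{green}}
If $t<\tau\wedge\zeta$ and $X_{t-}=z-ye$, then $y\ge\eta_t(z)$. The Jacobian of $\phi_{t-}$ is at least $2^{-d}$. So the left side of \eqref{g1} is at most
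\begin{equation}\label{cv}
2^d\int_{\partial D}\rmd z\,E\int_0^{T\wedge\zeta}\rmd t\int_{\eta_t(z)}^\infty F(z-ye)\,\rmd y,
\end{equation}
and \eqref{c1} gives \eqref{g1}.

A jump with mark $w$ can take $z-ye$ out of $D$ only if $y\le CK(w)$. By \eqref{jump} this in turn requires
\begin{equation}\label{out}
y\le\ell(z,w)+CK(w)^2.
\end{equation}
The compensation formula and \eqref{cv} now bound the left side of \eqref{g2} by
\[
C\int_U\rmd z\,E\int_0^{T\wedge\zeta}\rmd t\int\big\{(\ell(z,w)^+\wedge r-\eta_t(z))^++K(w)^2\wedge r\big\}\lambda(\rmd w).
\]
The integrand in $z$ is at most $Ca_z(T)$ by \eqref{c2}. It is at most $Ca_z(T)I_z(r)$ by \eqref{c1} and \eqref{theta}.
\halmos

We can now prove the local form of Theorem \ref{main}. For $T\le1/2$ define a measure on $\partial D$ by
\[
\omega^T(E)=\PP(\tau\le T,\ \tau<\zeta,\ X_{\tau-}\in E).
\]
It is finite, since only points of $\cB$ move.

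\begin{theorem}[Local Creeping Criterion]\label{local}\

\noindent(i) $\omega^T(\rmd z)\le Ca_z(T){\bf 1}_\Gamma(z)\,\rmd z$.

\noindent(ii) Let $E\subset\Gamma$ have positive measure, and let $V\supset E$ be open. With positive $\PP$-measure, $\tau\le1$, $X_{\tau-}\in E$ and $X$ stays in $V$ before $\tau$.
\end{theorem}

\pf{Theorem \ref{local}}
For (i) we compare a creeping particle with its neighbours. Write $\tau(x)$ for the exit time of $X^x$. Suppose $X^x$ creeps out at $z$ at a time $\tau(x)<\zeta$. By \eqref{mono}, for every $r>0$,
\begin{equation}\label{nb}
\tau(x-re)>\tau(x)\qquad\text{and}\qquad X^{x-re}_{\tau(x)}\in N_z(r).
\end{equation}
We apply the strong Markov property to $X^{x-re}$ at time $\tau(x)$, and use that $x\mapsto x-re$ maps $D$ into $D$ and preserves Lebesgue measure.

\smallskip{\it Step 1: $\omega^T(\rmd z)\le Ca_z(T)\rmd z$.}
Let $U$ be relatively open in $\partial D$. Put $F_r(z-ye)=1/\theta_z(r)$ on $U_{2r}$, and $F_r=0$ elsewhere. By \eqref{g1} and \eqref{theta}, for $r\le1/2$,
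\begin{equation}\label{up}
\EE\int_0^{\tau\wedge\zeta\wedge2T}F_r(X_t)\,\rmd t\le C\int_Ua_z(T)\,\rmd z.
\end{equation}
Let $z'$ be the foot of a point of $N'_z(r)$, and let $t=\theta_z(r)$. Then $|z'-z|\le C\sqrt t$, so Lemma \ref{scale}(b) gives $r=a_z(t)\le Ca_{z'}(t)$. Hence $\theta_{z'}(r)\le C\theta_z(r)$. It follows that $F_r\ge c/\theta_z(r)$ on $N'_z(r)$ for all $z$ in the set $U(r)$ of points at distance more than $C\sqrt r$ from $\partial D\setminus U$. By \eqref{nb} and Lemma \ref{stay}(a), for $r\le T$ the left side of \eqref{up} is at least
\[
c\,\big\{\tfrac12\omega^T(U(r))-\PP(\tau\le T,\ \tau<\zeta\le\tau+r)\big\}.
\]
Letting $r\downarrow0$ gives $\omega^T(U)\le C\int_Ua_z(T)\rmd z$, as required.

\smallskip{\it Step 2: \eqref{T1} holds at $\omega^T$-a.e.\ $z$.}
For $x'\in N'_z(r)$ we have $|x'-z|\le C_1\sqrt r$. So \eqref{jump} gives
\[
\rho(x'+j(x',w))\ge\ell(z,w)-3r-C_2K(w)^2
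\]
for some $C_2$. The right side is nonnegative if $\ell(z,w)\ge6r\vee2C_2K(w)^2$. Put
\[
\pi_z(r)=\theta_z(r)\,\lambda\{w:\ell(z,w)\ge6r\vee2C_2K(w)^2\}.
\]
By Lemma \ref{stay}(a) and the compensation formula, a particle started in $N_z(r)$ leaves $D$ by a jump from a depth in $[r/4,2r]$ with probability at least $c\pi_z(r)$. Thus, by \eqref{nb},
\[
c\int\pi_z(r)\,\omega^T(\rmd z)\le\PP(\tau<\infty,\ r/4\le-\rho(X_{\tau-})\le2r).
\]
The sum of the right side over $r=2^{-n}$, $n\ge0$, is at most four times the volume of $\cB$. Hence $\sum_n\pi_z(2^{-n})<\infty$ for $\omega^T$-a.e.\ $z$. By \eqref{theta}, for such $z$ the function $\theta_z(\ell^+)$ is $\lambda$-integrable over $\{\ell\ge2C_2K^2\}$. On the complement it is at most $2C_2K^2$. This proves \eqref{T1}.

\smallskip{\it Step 3: \eqref{T2} holds at $\omega^T$-a.e.\ $z$.}
By Step 1 it is enough to show $\omega^T(E_0)=0$, where $E_0$ is the set of ordinary $z$ at which $L^z$ has bounded variation and drift at most $0$. For $z\in E_0$ we have $\sup_{s\le t}L^z_s=o(t)$ a.s. So Lemma \ref{freeze}(b) gives, for every $A\ge1$,
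\begin{equation}\label{slow}
\sup_{x'\in N_z(r)}P(\tau(x')\le Ar)\to0,\qquad r\downarrow0.
\end{equation}
On the other hand, by \eqref{mono}, $\tau(x)\wedge\zeta\wedge1$ is monotone along each line parallel to $e$. It therefore has a finite derivative at a.e.\ point of each such line. By Fubini's theorem, for a.e.\ $x$ the following holds a.s.\ on $\{\tau(x)\le T,\tau(x)<\zeta\}$: there is an integer $A$ such that
\[
\tau(x-2^{-n}e)-\tau(x)\le A2^{-n}\quad\text{for all large }n.
\]
For each $A$, by \eqref{nb}, \eqref{slow} and Fatou's lemma, this event meets $\{\tau(x)<\zeta,X^x_{\tau(x)-}\in E_0\}$ in a null set. This completes the proof of (i).

\smallskip{\it Step 4: proof of (ii).}
By Egorov's theorem we may shrink $E$ so that $I_{z'}(r)\to0$ uniformly over $z'\in E$. Fix an ordinary density point $z\in E$. In this step constants may depend on $z$. Let $t$ be small, put $a=a_z(t)$, and take $p,A$ from Lemma \ref{stay}(b). The starting points in that lemma fill a volume of at least $ca\,t^{(d-1)/2}$. Using \eqref{zeta}, we find
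\begin{equation}\label{flux}
\PP\big(\tau\le t<\zeta,\ X_s\in O_z(t,A)\text{ for }s\le t\big)\ge ca\,t^{(d-1)/2}.
\end{equation}
On this event $X_{\tau-}\in U\cup U_{Aa}$, where $U=\{z'\in\partial D:|z'-z|\le C\sqrt t\}$. By Lemma \ref{scale}(b), $a_{z'}(t)\le Ca$ on $U$. So, by Step 1 and \eqref{g2}, the part of the event on which $X_{\tau-}\notin E$ has measure at most
\[
Ca\,\cS(U\setminus E)+Ca\,\cS(U)\sup_{z'\in E}I_{z'}(Aa)=o\big(a\,t^{(d-1)/2}\big).
\]
For small $t$ this is less than the bound in \eqref{flux}, and $O_z(t,A)\subset V$.
\halmos

\section{Proofs for Section \ref{s3}}\label{s5}

We first reduce \eqref{sde} to a local equation. After a rotation, each boundary point has a bounded open neighbourhood $V$ in which $D$ agrees with $\{x_d<f\}$, for some $f$ as in Section \ref{s4}. Take a smooth cutoff $\chi$, equal to $1$ on $V$ and supported in a ball $\cB$. Let $W'$ be the union of $W_1$ and $\{w\in W_0:\|\chi j(\cdot,w)\|_{C^m}>\kappa\}$. Then $\lambda(W')<\infty$ by (A1). Absorb the compensator of the marks in $W'\cap W_0$ into $b$, delete the jumps with marks in $W'$, and multiply the coefficients by $\chi$.

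The result is a local equation. Its solution $X'$ is independent of the atoms of $N$ with marks in $W'$, and agrees with $X$ until the first such atom or the exit from $V$. At points of $V\cap\partial D$ the two frozen processes differ by a compound Poisson process, so $\Gamma\cap V$ is unchanged.

\pf{Theorem \ref{main}}
(i) We start with the claim that $G_\mu$ is absolutely continuous when $\mu$ is. Apply the above truncation with $V$ a large ball, ignoring $D$. On $\{\zeta>h\}$ the map $\phi_h$ is a diffeomorphism. By \eqref{zeta}, the mass of the singular part of the law of $X'_t$ therefore grows by at most $Ch^2$ in time $h$. Letting $h\downarrow0$, we see that $X'$ preserves absolute continuity. Until it leaves $V$, $X$ is obtained by interlacing $X'$ with the jumps marked in $W'$. Given their times and marks, these jumps preserve absolute continuity by (A2). Let $V\uparrow\R^d$ to obtain the claim.

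Now let $G_\mu$ be absolutely continuous. The probability that $X$ exits by jumping from $D$ onto $\partial D$ is $\iint{\bf 1}\{x+j(x,w)\in\partial D\}G_\mu(\rmd x)\lambda(\rmd w)$, which is zero by (A2). With \eqref{qlc}, this gives the first assertion.

Suppose $\cS(E\cap\Gamma)=0$. We may assume that $E$ lies in one of the neighbourhoods $V$. By Theorem \ref{local}(i) and \eqref{zeta}, there is a null set ${\cal N}$ such that, for $x\in(D\cap V)\setminus{\cal N}$ and $h\le1/2$, the process $X'$ started at $x$ creeps through $E$ by time $h$ with probability at most $Ch^2$. Since $G_\mu({\cal N})=0$, there is $v\in(0,h)$ with $P_\mu(X_s\in{\cal N},s<\tau)=0$ for all positive $s\in v+h\Z$.

Fix $t$. Let $\Omega_h$ be the event that $h<\tau\le t$, $X_{\tau-}\in E$, and during $[\tau-h,\tau)$ the process stays in $V$ and no mark in $W'$ occurs. The interval $[\tau-h,\tau)$ contains a grid point. So the Markov property at the grid points gives $P_\mu(\Omega_h)\le(t/h+1)Ch^2$. As $h\downarrow0$, $\Omega_h$ increases to $\{\tau\le t,X_{\tau-}\in E\}$. Hence $\omega_\mu(E)=0$.

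(ii) Choose $V$ with $\cS(E\cap\Gamma\cap V)>0$ and apply Theorem \ref{local}(ii) to $X'$. With positive probability, independently of $X'$, no mark in $W'$ occurs by time $1$.

(iii) As in (ii), it is enough to show that the solution of the local equation creeps before leaving $V$. Constants may depend on $z$. Take $p,A$ from Lemma \ref{stay}(b), and put $t_r=\theta_z(r/p)\le C\theta_z(r)$. For small $r$, a particle at depth at most $r$ exits within time $t_r$ with probability at least $p$. By the strong Markov property, from any starting point,
\[
E\int_0^\tau{\bf 1}\{-\rho(X_t)\le r\}\,\rmd t\le t_r/p\le C\theta_z(r).
\]
By \eqref{out} and the compensation formula, for small $r$ the probability of exiting by a jump from a depth in $(0,r]$ is at most
\[
C\int\theta_z\big((\ell^++CK^2)\wedge r\big)\,\rmd\lambda\le CI_z(r).
\]
Choose $t$ so small that $CI_z(Aa_z(t))<p/2$ and $O_z(t,A)\subset V$. By Lemma \ref{stay}(b), every particle at depth at most $pa_z(t)$ then creeps before leaving $V$ with probability at least $p/2$.
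\halmos

\pf{Corollary \ref{time}}
Apply Theorem \ref{main}(i) to $(t,X_t)$ in $\R\times D$. Its Green measure is absolutely continuous by assumption, and its frozen process at $(t,z)$ is $L^z$.
\halmos

\pf{Corollary \ref{OU}}
Take $D=(-\infty,u)$. The frozen process is $\xi_t-qut$. Let $\Pi$ be the L\'evy measure of $\xi$.

Suppose $u\notin\Gamma$. If $\Pi$ is finite, then between jumps $X$ solves $\dot x=b_0-qx$ with $b_0\le qu$. This flow leaves $(-\infty,u]$ invariant, so $X_{\tau_u}>u$. If $\Pi$ is infinite, $X_t$ is infinitely divisible with L\'evy measure $\int_0^t\Pi(e^{qs}\,\cdot\,)\rmd s$, which is infinite and absolutely continuous. Hence $X_t$ has a density (Sato (1999), Theorem 27.7). By Theorem \ref{main}(i), $X_\tau>u$ a.s.\ on $\{\tau<\infty\}$, and then $\tau_u=\tau$.

Suppose $u\in\Gamma$. By Lemma \ref{stay}(b) and Blumenthal's law, $X$ started at $u$ enters $(u,\infty)$ immediately. In view of Theorem \ref{main}(iii), it remains to show that $X$ can reach $(u-\ve,u)$ before $\tau$, for each $\ve>0$. Let $b_0>qu$ be the drift of $\xi$ if $\xi$ has bounded variation, and any number greater than $qu$ otherwise. A real L\'evy process of unbounded variation, or of bounded variation and zero drift, stays in any given neighbourhood of $0$ up to any given time with positive probability (Simon (2001)). Apply this to $\xi_t-b_0t$. With positive probability $X$ then stays as close as we wish to the solution of $\dot x=b_0-qx$, which increases from $x$ to $u$ in finite time.
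\halmos

\section{Appendix; Proof of Theorem \ref{sing}}\label{s6}

The idea is to corrugate a straight piece of boundary, and to add compensated jumps parallel to it whose length is exactly one period. The jumps do not see the corrugation. Their compensator does, and it drives the particle onto a small part of each period.

Let $X_0$ be uniform on the unit disc centred at $(0,-2)$. We construct inductively:
\begin{itemize}
\item a process $X^n_t=X_0+(u_n,v_n)t+P^n_t$, with $u_n\ge0$ and $P^n$ compound Poisson, independent of $X_0$;
\item a smooth function $f_n\ge0$;
\item a finite union $F_n$ of bounded open intervals, on which $f_n'$ equals a constant $s_n$ with $A_n=v_n-s_nu_n>0$.
\end{itemize}
Let $Y^n$ be the first coordinate of $X^n$, and $\tau_n$ the exit time of $X^n$ from $D_n=\{x_2<f_n(x_1)\}$. We require $P(G_n)>1/2$, where
\[
G_n=\{\tau_n<3,\ X^n\text{ does not jump at }\tau_n,\ Y^n_{\tau_n}\in F_n\}.
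\]
Start with $X^0_t=X_0+(0,t)$, $f_0=0$ and $F_0=(-1,1)$.

Given $P^n$, on $G_n$ the point $X_0$ is a piecewise affine function of $(\tau_n,Y^n_{\tau_n})$. So this pair has an absolutely continuous law on $G_n$.

\smallskip{\it The profile.}
Fix a small $\ve>0$, and let $g_0(v)={\rm dist}(v,\frac12+\Z)$. For $|\vartheta|<\frac12$, the line $v\mapsto(v-\vartheta)/2$ first meets the graph of $g_0$ at $v=(1+\vartheta)/3$. Let $g$ be the convolution of $g_0$ with a symmetric mollifier of very small support. Then $g=g_0$ away from the corners, and $g\ge g_0$ near the lower corners. Hence $g'=-1$ on $I=(\frac16,\frac12-\frac\ve3)$, and for $\vartheta\in\Theta=(-\frac12,\frac12-\ve)+\Z$ the line first meets the graph of $g$ over $I+\Z$.

\smallskip{\it The inductive step.}
Choose a finite union $F'$ of open intervals, with closure in $F_n$, such that $P(G_n,\,Y^n_{\tau_n}\notin F')<\ve$. Choose a smooth $\chi:\R\to[0,1]$, supported in $F_n$ and equal to $1$ on $F'$. For $\delta>0$ and small $h>0$ put $V=2A_n\delta/h-u_n>0$. Let $N'$ be an independent Poisson process of rate $V/h$, and define
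\[
f_{n+1}(y)=f_n(y)+\frac{h^2}\delta\chi(y)g(y/h),\qquad
X^{n+1}_t=X^n_t+(Vt-hN'_t)(1,s_n),
\]
and $F_{n+1}=F'\cap h(I+\Z)$. Then $s_{n+1}=s_n-h/\delta$ and $A_{n+1}=3A_n$. The martingale $Vt-hN'_t$ has variance $Vht\le2A_n\delta t$, which is small with $\delta$, uniformly in $h$. For fixed $\delta$ and $h\downarrow0$ we have $\|f_{n+1}-f_n\|_{C^{1,\alpha}}=O(h^{1-\alpha})$, and eventually $F_{n+1}$ has at most half the length of $F_n$.

On $G_n\cap\{Y^n_{\tau_n}\in F'\}$ there is a closed time interval $T_n\subset(0,3)$, centred at $\tau_n$, during which $X^n$ does not jump and $Y^n$ stays in one component of $F'$. Before $T_n$, $X^n$ keeps a positive distance from $\partial D_n$. Take $\delta$ small. Then, outside an event of probability $\ve$, $X^{n+1}$ stays in $D_n\subset D_{n+1}$ before $T_n$, and $Y^{n+1}$ stays in the same component of $F'$ during $T_n$.

Put $w(t)=(Y^n_t+Vt)/h$, which equals $Y^{n+1}_t/h$ modulo $1$. During $T_n$ it increases at rate $2A_n\delta/h^2$. The added motion is parallel to the graph of $f_n$, so during $T_n$ the height of $X^{n+1}$ above the graph of $f_{n+1}$ is
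\[
A_n(t-\tau_n)-\frac{h^2}\delta g(w(t))=\frac{h^2}\delta\Big(\frac{w(t)-w(\tau_n)}2-g(w(t))\Big).
\]
This first vanishes at a time within $h^2/(\delta A_n)$ of $\tau_n$. For small $h$ that time lies in $T_n$, outside an event of probability $\ve$. It is determined by $X^n$, so a.s.\ it is not a jump time of $N'$. If moreover $w(\tau_n)\in\Theta$, then $G_{n+1}$ occurs.

By the Riemann--Lebesgue lemma and the absolute continuity noted above, $w(\tau_n)$ becomes uniform modulo $1$ on $G_n$ as $h\downarrow0$. Hence $P(G_{n+1})\ge P(G_n)-5\ve$ for small $h$, and this exceeds $1/2$ if $\ve$ was small enough. Along the way, $E\sup_{t\le3}|X^{n+1}_t-X^n_t|^2$ and the $C^{1,\,1-1/(n+2)}$ norm of $f_{n+1}-f_n$ can be made as small as we please.

\smallskip{\it The limit.}
After stage $n$, choose $\ve_n\in(0,2^{-n})$ so that, with probability greater than $1/2$, $G_n$ occurs and $X^n$ lies at least $\ve_n$ below the graph of $f_n$ up to time $\tau_n-2^{-n}$. Take the later steps so small that:
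\begin{itemize}
\item $f_n\to f$ in every $C^{1,\alpha}$ with $\alpha<1$;
\item $X^n\to X$ a.s.\ uniformly on $[0,3]$, where $X$ is a L\'evy process started at $X_0$;
\item outside an event of probability $2^{-n}$, the depths of $X$ below $f$ and of $X^n$ below $f_n$ differ by less than $\ve_n$ on $[0,3]$.
\end{itemize}
Let $E$ be the graph of $f$ over $\bigcap_n\overline{F_n}$. It is compact and has zero length.

With probability at least $1/2$, there are infinitely many $n$ for which $G_n$ occurs and $\tau\ge\tau_n-2^{-n}$. Along a subsequence of these, $\tau_n$ converges monotonically to some $t\le\tau$, and then $X_t$ or $X_{t-}$ lies in $E$. By \eqref{qlc}, $t=\tau$ and $X_\tau\in E$. Finally, $X$ has absolutely continuous marginals and $E$ has zero area, so a.s.\ $X$ does not jump into $E$. Thus $X$ creeps through $E$ with probability at least $1/2$.
\halmos

\begin{thebibliography}{99}
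\bibitem{CP} Chaumont, L. and Pellas, T. (2022). Creeping of L\'evy processes through curves. arXiv:2205.06865.
\bibitem{Da} Dahlberg, B.E.J. (1977). Estimates of harmonic measure. {\it Arch. Rational Mech. Anal.} {\bf 65}, 275--288.
\bibitem{El} Elworthy, K.D. (1978). Stochastic dynamical systems and their flows. In {\it Stochastic Analysis}, Academic Press, 79--95.
\bibitem{Fi} Fichera, G. (1956). Sulle equazioni differenziali lineari ellittico-paraboliche del secondo ordine. {\it Atti Accad. Naz. Lincei Mem.} (8) {\bf 5}, 1--30.
\bibitem{GM} Griffin, P.S. and Maller, R.A. (2011). The time at which a L\'evy process creeps. arXiv:1106.5921.
\bibitem{Ke} Kesten, H. (1969). Hitting probabilities of single points for processes with stationary independent increments. {\it Mem. Amer. Math. Soc.} {\bf 93}.
\bibitem{Ky} Kyprianou, A.E. (2006). {\it Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer.
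\bibitem{M1} Millar, P.W. (1973). Exit properties of stochastic processes with stationary independent increments. {\it Trans. Amer. Math. Soc.} {\bf 178}, 459--479.
\bibitem{M2} Millar, P.W. (1975). First passage distributions of processes with independent increments. {\it Ann. Probab.} {\bf 3}, 215--233.
\bibitem{Sa} Sato, K. (1999). {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{Si} Simon, T. (2001). Sur les petites d\'eviations d'un processus de L\'evy. {\it Potential Anal.} {\bf 14}, 155--173.
\bibitem{SV} Stroock, D. and Varadhan, S.R.S. (1972). On degenerate elliptic-parabolic operators of second order and their associated diffusions. {\it Comm. Pure Appl. Math.} {\bf 25}, 651--713.
\bibitem{Sz} Sztonyk, P. (2000). On harmonic measure for L\'evy processes. {\it Probab. Math. Statist.} {\bf 20}, 383--390.
\bibitem{Vi} Vigon, V. (2002). Votre L\'evy rampe-t-il? {\it J. London Math. Soc.} {\bf 65}, 243--256.
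\bibitem{ZZ} Zhang, X. and Zhao, G. (2018). Dirichlet problem for supercritical nonlocal operators. arXiv:1809.05712.
\end{thebibliography}

\end{document}
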